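\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Hopf equivariant maps of spheres]{A short proof of Vassiliev's theorem on Hopf equivariant maps of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.A.~Vassiliev proved that the inclusion of a complex or quaternionic Stiefel manifold in the corresponding space of Hopf equivariant maps of spheres induces an isomorphism in rational cohomology and a surjection in integer cohomology. We obtain both statements, in both cases, by one induction on the dimension of the source sphere. Its step is an application of the Leray--Hirsch theorem to a single cohomology class.
\end{abstract}

\keywords{Equivariant map, Stiefel manifold, loop space, Leray--Hirsch theorem}

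\subjclass[2020]{55P91, 55R20, 57T15}

\maketitle

\section{Main theorem}

Let ${\mathbb K}$ be ${\mathbb C}$ or ${\mathbb H}$, let $d = 2$ or $4$ be its real dimension, and let $G = S^{d-1}$ be the group of its elements of norm one. We regard ${\mathbb K}^n$ as a left vector space, so that $G$ acts on its unit sphere $S^{dn-1}$.

\begin{definition} \rm
$E_G(k,n)$ is the space, with the compact-open topology, of all continuous maps $S^{dk-1} \to S^{dn-1}$ commuting with $G$.
\end{definition}

An orthonormal $k$-frame in ${\mathbb K}^n$ determines a linear isometric embedding ${\mathbb K}^k \to {\mathbb K}^n$. Restricting it to the unit sphere, we embed the Stiefel manifold $V_k({\mathbb K}^n)$ in $E_G(k,n)$.

\begin{theorem}[Vassiliev \cite{V}]
\label{main}
Let $1 \leq k \leq n$ and ${\mathbb K} = {\mathbb C}$ or ${\mathbb H}$. The restriction homomorphism
\begin{equation}
\label{res}
\rho_k: H^*(E_G(k,n), R) \to H^*(V_k({\mathbb K}^n), R)
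\end{equation}
is surjective for $R = {\mathbb Z}$ and bijective for $R = {\mathbb Q}$.
\end{theorem}

\noindent
{\bf Remarks.}
In \cite{V}, surjectivity is proved by passing to smooth maps and constructing intersection classes by jet transversality. Injectivity then comes from a spectral sequence built on the twisted homology of configuration spaces of projective spaces. We use none of these tools and no result of \cite{V}. We do not even need to know the cohomology of Stiefel manifolds in advance.

The fibration used below is classical, and no novelty is claimed for Lemma \ref{fib}. The comparison of linear and equivariant maps one cell at a time goes back to Haefliger and Hirsch \cite{HH}, who used it for real Stiefel manifolds and homotopy groups in the stable range; see also \cite{Jbook}, and \cite{Sa}, \cite{Y} for maps of projective spaces. For the rational homotopy of spaces of maps into spheres, see \cite{T}, \cite{MR}. Our induction is modelled on the usual calculation of $H^*(V_k({\mathbb K}^n))$, cf.\ \cite{B}. The point of this note is that the class which drives that calculation extends to $E_G(k,n)$ for reasons of connectivity alone, and that this gives the whole theorem.

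\section{Preliminaries}

Two standard facts will be used.

\smallskip
{\bf A} (Leray--Hirsch theorem, see \cite{Sw}, Theorem 15.47). Let $p: X \to B$ be a fibration with path-connected base and fiber $Y$. Let $u \in H^m(X,R)$ be such that $H^*(Y,R)$ is a free $R$-module with basis $1, u|_Y$. Then the map
$$H^*(B,R) \oplus H^*(B,R) \to H^*(X,R), \qquad (a,b) \mapsto p^*a + p^*b \smile u,$$
is bijective.

\smallskip
{\bf B} (Serre). For odd $m>0$ and even $r>0$, the space $\Omega^r S^{m+r}$ has the same rational cohomology groups as $S^m$.

Indeed, the homotopy groups $\pi_i(\Omega^r S^{m+r}) = \pi_{i+r}(S^{m+r})$ are zero for $i<m$, infinite cyclic for $i=m$, and finite for $i>m$ (see \cite{Se}, Chapter V). The rational homology of a connected loop space is additively the free graded commutative algebra on its rational homotopy groups (see \cite{MM}, Appendix). Here this is an exterior algebra on one generator of degree $m$.

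\smallskip
Let $\sigma: S^m \to \Omega^r (S^r \wedge S^m) = \Omega^r S^{m+r}$ be the map taking $v$ to $x \mapsto x \wedge v$. It is adjoint to the identity map of $S^{m+r}$, so it induces isomorphisms of the groups $\pi_i$ for $i \leq m$.

Fix $n$ and write
$$E_k = E_G(k,n), \quad V_k = V_k({\mathbb K}^n), \quad S = S^{dn-1}, \quad m_k = d(n-k+1)-1 .$$
An equivariant map $G \to S$ is determined by its value at $1$, therefore
\begin{equation}
\label{base}
E_1 = V_1 = S.
\end{equation}

For $2 \leq k \leq n$, put $m = m_k$ and $r = d(k-1)$. Then $m$ is odd, $r$ is even, and $m + r = dn-1$. In the decomposition ${\mathbb K}^n = {\mathbb K}^{k-1} \oplus {\mathbb K}^{n-k+1}$, let $D$ be the unit ball of the first summand, and let $S^m$ be the unit sphere of the second. We take the basic vector $e_k$ as the base point of $S^m$. Restriction of maps to $\partial D$ gives the commutative diagram
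\begin{equation}
\label{dia}
\begin{CD}
S^m @>>> V_k @>q>> V_{k-1} \\
@VVV @VVV @VVV \\
F @>>> E_k @>p>> E_{k-1}
\end{CD}
\end{equation}
in which the vertical arrows are inclusions. Here $q$ is the usual sphere bundle forgetting the last vector of a frame, and $S^m$ and $F$ are the fibers over the inclusion map $\partial D \subset S$.

\begin{lemma}
\label{fib}
The map $p$ is a fibration. There is a weak homotopy equivalence $F \to \Omega^r S^{m+r}$ whose restriction to $S^m$ is $\sigma$.
\end{lemma}

\noindent
{\it Proof.} Consider the surjection
$$\Phi: D \times S^m \to S, \qquad \Phi(x,v) = x + \sqrt{1-|x|^2}\; v ,$$
and the disc $K = \Phi(D \times e_k)$, whose boundary is $\partial D$. It consists of the points of $S^{dk-1}$ with real non-negative last coordinate. Each point of $S^{dk-1} \setminus \partial D$ is uniquely of the form $\lambda y$ with $\lambda \in G$ and $y \in K \setminus \partial D$. Hence an element of $E_k$ is the same as an element of $E_{k-1}$ together with an arbitrary continuous extension of it to $K$. Parametrizing $K$ by $D$, we see that $p$ is a pull-back of the restriction fibration
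\begin{equation}
\label{disc}
{\rm Map}(D,S) \to {\rm Map}(\partial D, S).
\end{equation}
In these terms, $F$ is the fiber of (\ref{disc}) over the inclusion $\partial D \subset S$, and a point $v \in S^m \subset F$ is the map $\Phi(\cdot, v)$.

Now collapse $K$ to a point. The map $S \to S/K$ is a homotopy equivalence, since $K$ is a contractible subcomplex. It sends (\ref{disc}) to the same fibration for $S/K$ by homotopy equivalences of total spaces and of bases, and hence by weak equivalences of fibers. The inclusion $\partial D \subset S$ becomes the constant map, so we get a weak equivalence $F \to \Omega^r(S/K)$.

Finally, $\Phi^{-1}(K) = (\partial D \times S^m) \cup (D \times e_k)$, and $\Phi$ is injective outside this set. Thus $\Phi$ identifies $(D/\partial D) \wedge S^m$ with $S/K$, and the map $\Phi(\cdot,v)$ becomes $x \mapsto x \wedge v$. \hfill $\Box$

\begin{lemma}
\label{class}
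The space $E_k$ is $(m_k-1)$-connected. For $k \geq 2$ there is a class $u \in H^m(E_k,{\mathbb Z})$ taking the value $1$ on the sphere $S^m$.
\end{lemma}

\noindent
{\it Proof.} For $k=1$ use (\ref{base}). Let $k \geq 2$. Since $m_{k-1} = m+d \geq m+2$, the base $E_{k-1}$ is $(m+1)$-connected by induction. Therefore the inclusion $F \subset E_k$ induces isomorphisms of $\pi_i$ for $i \leq m$. By Lemma \ref{fib}, so does the inclusion $S^m \subset F$. Thus $E_k$ is $(m-1)$-connected, and $\pi_m(E_k) \simeq {\mathbb Z}$ is generated by $S^m$. By the Hurewicz theorem, the same sphere generates $H_m(E_k,{\mathbb Z}) \simeq {\mathbb Z}$. Take for $u$ the dual class. \hfill $\Box$

\section{Surjectivity of the map (\ref{res})}

Let $R = {\mathbb Z}$ or ${\mathbb Q}$. By (\ref{base}), $\rho_1$ is the identity. For $k \geq 2$, take the class $u$ of Lemma \ref{class} with coefficients in $R$, and put
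$$\alpha(a,b) = p^*a + p^*b \smile u, \qquad \beta(a,b) = q^*a + q^*b \smile u|_{V_k}.$$
By (\ref{dia}), the following square commutes:
\begin{equation}
\label{sq}
\begin{CD}
H^*(E_{k-1},R) \oplus H^*(E_{k-1},R) @>\alpha>> H^*(E_k,R) \\
@V{\rho_{k-1} \oplus \rho_{k-1}}VV @VV{\rho_k}V \\
H^*(V_{k-1},R) \oplus H^*(V_{k-1},R) @>\beta>> H^*(V_k,R).
\end{CD}
\end{equation}
The classes $1$ and $u|_{S^m}$ form a basis of $H^*(S^m,R)$, so $\beta$ is bijective by {\bf A}. Hence the surjectivity of $\rho_{k-1}$ implies that of $\rho_k$. \hfill $\Box$

\section{Injectivity of the map (\ref{res}) over ${\mathbb Q}$}

Let $R = {\mathbb Q}$ and $k \geq 2$. By Lemma \ref{fib} and {\bf B}, the fiber $F$ has the rational cohomology groups of $S^m$. The class $u|_F$ is non-zero, because it is non-zero on $S^m \subset F$. So {\bf A} applies to $p$ as well, and both horizontal arrows in (\ref{sq}) are bijective. Hence the bijectivity of $\rho_{k-1}$ implies that of $\rho_k$. Theorem \ref{main} is proved. \hfill $\Box$

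\section{On the integer cohomology}

It is also shown in \cite{V} that (\ref{res}) can have a kernel over ${\mathbb Z}$. This is not a part of Theorem \ref{main}, but it too can be read from diagram (\ref{dia}). We need one more classical fact (see \cite{Jsusp}): for odd $m$ and $r \geq 2$, the pair $(\Omega^r S^{m+r}, S^m)$ is $(2m-1)$-connected, and its group $\pi_{2m}$ is ${\mathbb Z}_2$. (For $m=1$, this is the equality $\pi_{r+2}(S^{r+1}) = {\mathbb Z}_2$.)

\begin{proposition}[cf.\ \cite{V}, \S 7]
For $2 \leq k \leq n$, the pair $(E_k,V_k)$ is $(2m_k-1)$-connected, and the kernel of $\rho_k$ on $H^{2m_k+1}(E_k,{\mathbb Z})$ contains an element of order two.
\end{proposition}

\noindent
{\it Proof.} The homotopy fibers of the vertical arrows in (\ref{dia}) form a fibration sequence, which gives the exact sequence
$$\pi_{i+1}(E_{k-1},V_{k-1}) \to \pi_i(F,S^m) \to \pi_i(E_k,V_k) \to \pi_i(E_{k-1},V_{k-1}).$$
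For $i \leq 2m$ the outer terms vanish, by induction or by (\ref{base}). By Lemma \ref{fib}, the pair $(E_k,V_k)$ is therefore $(2m-1)$-connected, and $\pi_{2m}(E_k,V_k) \simeq {\mathbb Z}_2$. The fundamental group can act on ${\mathbb Z}_2$ only trivially, so $H_{2m}(E_k,V_k; {\mathbb Z}) \simeq {\mathbb Z}_2$ by the relative Hurewicz theorem. Hence $H^{2m+1}(E_k,V_k;{\mathbb Z})$ contains ${\rm Ext}({\mathbb Z}_2,{\mathbb Z}) \simeq {\mathbb Z}_2$. Since $\rho_k$ is surjective, its kernel is $H^*(E_k,V_k;{\mathbb Z})$. \hfill $\Box$

\begin{thebibliography}{99}

\bibitem{B} A.~Borel, {\it Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. 57 (1953), 115--207.

\bibitem{HH} A.~Haefliger, M.W.~Hirsch, {\it Immersions in the stable range}, Ann. of Math. 75 (1962), 231--241.

\bibitem{Jsusp} I.M.~James, {\it On the iterated suspension}, Quart. J. Math. Oxford (2) 5 (1954), 1--10.

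\bibitem{Jbook} I.M.~James, {\it The Topology of Stiefel Manifolds}, London Math. Soc. Lecture Note Series 24, Cambridge University Press, 1976.

\bibitem{MM} J.W.~Milnor, J.C.~Moore, {\it On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem{MR} J.M.~M{\o}ller, M.~Raussen, {\it Rational homotopy of spaces of maps into spheres and complex projective spaces}, Trans. Amer. Math. Soc. 292 (1985), 721--732.

\bibitem{Sa} S.~Sasao, {\it The homotopy of ${\rm Map}({\mathbb C}P^m, {\mathbb C}P^n)$}, J. London Math. Soc. (2) 8 (1974), 193--197.

\bibitem{Se} J.-P.~Serre, {\it Homologie singuli\`ere des espaces fibr\'es. Applications}, Ann. of Math. 54 (1951), 425--505.

\bibitem{Sw} R.M.~Switzer, {\it Algebraic Topology --- Homotopy and Homology}, Springer, 1975.

\bibitem{T} R.~Thom, {\it L'homologie des espaces fonctionnels}, Colloque de topologie alg\'ebrique (Louvain, 1956), 29--39.

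\bibitem{V} V.A.~Vassiliev, {\it Cohomology of spaces of Hopf equivariant maps of spheres}, arXiv:2102.07157.

\bibitem{Y} K.~Yamaguchi, {\it The homotopy of spaces of maps between real projective spaces}, J. Math. Soc. Japan 58 (2006), 1163--1184.

\end{thebibliography}

\end{document}
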